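# Tight Approximation Bounds for Shift Bribery under Scoring Rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elkind, Faliszewski and Slinko gave a 2-approximation for Borda shift bribery. Faliszewski, Manurangsi and Sornat later gave an approximation scheme for all scoring rules. We improve their guarantees and prove matching lower bounds. For every scoring rule, a polynomial-time algorithm exceeds the optimum by less than twice the largest price. When every voter charges the same flat price, it bribes at most one voter more than necessary. We reduce the exponent of the approximation scheme from $O(1/\varepsilon^2)$ to $1/\varepsilon+O(1)$, which is optimal under SETH. For Borda with unit prices, the best polynomial-time additive error is $\Theta(\mathrm{OPT}^{1/4})$ unless P = NP, and the best dependence on $\varepsilon$ is $2^{\Theta(1/\varepsilon)}$ under ETH.

## 1. Introduction

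An election has $m$ candidates and $n$ voters; put $N=nm$. Each voter ranks the candidates and awards points according to a nonincreasing rational scoring vector. The vector may depend on the voter, so weighted elections are included. Borda uses $(m-1,\dots,1,0)$.

In *shift bribery* [EFS09], moving a preferred candidate $p$ up by $s$ positions in vote $v$ costs $\psi_v(s)$. Here $\psi_v$ is nondecreasing and $\psi_v(0)=0$. Shifts of infinite price are unavailable. An *action* chooses a shift in each vote. It is *successful* if $p$ ends with a highest score.

Let OPT be the least cost of a successful action, which we assume exists, and let $P$ be the largest finite price. *Unit prices* are $\psi_v(s)=s$. *Uniform all-or-nothing prices* are $\psi_v(s)=1$ for all $s\ge1$. We write poly for a polynomial in the input length whose degree is an absolute constant.

### Previous results

Elkind, Faliszewski and Slinko proved that Borda shift bribery is NP-complete and 2-approximable [EFS09, Theorems 5.1 and 5.2]. Elkind and Faliszewski [EF10] extended the factor 2 to all scoring rules.

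To our knowledge, the best previous algorithms are those of Faliszewski, Manurangsi and Sornat [FMS21]. Their key lemma achieves cost $(1+\varepsilon)\mathrm{OPT}+(1+1/\varepsilon)P$. The table compares their bounds with ours.

| Setting | [FMS21] | This paper |
|---|---|---|
| Scoring rules: additive error | $O(\sqrt{P\cdot\mathrm{OPT}}+P)$ | less than $2P$ |
| The same, with uniform all-or-nothing prices | $O(\sqrt{\mathrm{OPT}})$ | $1$ |
| Scoring rules: time for ratio $1+\varepsilon$ | $N^{O(1/\varepsilon^2)}$ | $O_\varepsilon(N^{1/\varepsilon})\,\mathrm{poly}$ |
| Borda, unit prices: additive error | $\sqrt{\mathrm{OPT}}$ | $O(\mathrm{OPT}^{1/4})$ |
| Borda, unit prices: time for ratio $1+\varepsilon$ | $2^{O(\log(1/\varepsilon)/\varepsilon)}\mathrm{poly}$ | $2^{O(1/\varepsilon)}\mathrm{poly}$ |

On the negative side, Bredereck et al. [BCFNN16] proved NP-hardness for Borda with unit prices. For general prices, their parameterized hardness results exclude an efficient approximation scheme unless FPT = W[1].

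### New results

Let $\mathrm{LP}\le\mathrm{OPT}$ be the value of the linear relaxation defined in Section 2. ETH and SETH denote the Exponential Time Hypothesis and its strong form.

**Theorem 1.** For every scoring rule and all prices with $P>0$, a successful action of cost less than $\mathrm{LP}+2P$ can be found in polynomial time. For uniform all-or-nothing prices this cost is at most $\mathrm{OPT}+1$, whereas achieving OPT is NP-hard already for Borda.

**Theorem 2.**

(a) For every scoring rule, all prices and every integer $k\ge1$, ratio $1+1/k$ is achievable in time $\Phi(k)N^k\,\mathrm{poly}$, for a computable function $\Phi$. Ratio $1+2/(k+1)$ is achievable in time $N^k\,\mathrm{poly}$.

(b) Under SETH, there are no $k\ge2$ and $\delta>0$ for which ratio $1+1/k$ is achievable in time $O(N^{k-1-\delta})$. This holds even for Borda with uniform all-or-nothing prices.

**Theorem 3.** There are constants $c_0,c_1>0$ such that, for Borda with unit prices:

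(a) cost at most $\mathrm{OPT}+c_1\mathrm{OPT}^{1/4}$ is achievable in polynomial time;

(b) achieving cost at most $\mathrm{OPT}+c_0\mathrm{OPT}^{1/4}$ is NP-hard.

**Theorem 4.** For Borda with unit prices and $0<\varepsilon\le1$:

(a) ratio $1+\varepsilon$ is achievable in time $2^{O(1/\varepsilon)}\mathrm{poly}$;

(b) under ETH, it is not achievable in time $2^{o(1/\varepsilon)}\mathrm{poly}$.

Theorems 3 and 4 also hold for Borda *swap* bribery with unit prices (Section 8). All algorithms are deterministic. Theorems 3(a) and 4(a) use Fact B below as a black box and inherit its arithmetic model of computation.

## 2. Preliminaries

Vectors are indexed by the *rivals* $c\ne p$. Inequalities between vectors are coordinatewise, and $|y|$ is the $\ell_1$-norm. The *deficit* $d_c$ is the initial score of $c$ minus that of $p$.

Let $\ell_v(s)\ge0$ record the points that each rival loses when $p$ moves up by $s$ positions in vote $v$. The vector $\ell_v(s)$ is nondecreasing in $s$. Since the voter's total number of points is fixed, $p$ gains exactly $|\ell_v(s)|$.

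Say that a vector $y\ge0$ *wins* if
$$|y|+y_c\ge d_c\qquad\text{for every rival }c.$$
An action $s$ is successful exactly when its *loss vector* $\ell(s)=\sum_v\ell_v(s_v)$ wins. Any vector above a winning vector wins.

As in [EFS09, FMS21], extra points for $p$ compensate for errors against all rivals at once:
$$y\text{ wins},\quad y'\ge y-R\mathbf 1,\quad |y'|\ge|y|+R\quad\Longrightarrow\quad y'\text{ wins}.\tag{1}$$

The linear relaxation chooses a probability distribution over each voter's available shifts. It minimizes the expected cost, subject to the expected loss vector winning. These constraints are linear because all loss vectors are nonnegative. Fractional shift bribery is also studied as a model in its own right in [KMVS26].

We use the following known results.

**Fact A** [FKS84]. Given $n$ and $h\ge1$, one can list in polynomial time $O(n)$ maps $[n]\to[h^2]$ such that each set of at most $h$ elements is mapped injectively by at least one of them.

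**Fact B** ([LM15]; deterministic version [LRR17, Theorem 1]). Let $f$ exceed an absolute constant. Let $x\in[-1,1]^f$, let $w_i\in\mathbb R^f$ be unit vectors, and let $\lambda_i\ge0$ satisfy $\sum_i e^{-\lambda_i^2/16}\le f/32$. In polynomial time one can find $x'\in[-1,1]^f$ with at least $f/2$ coordinates equal to $\pm1$ and with $\langle w_i,x'-x\rangle\le O(\lambda_i)$ for all $i$.

**Fact C** [CNN11]. The discrepancy of sets $S_1,\dots,S_M\subseteq[q]$ is $\min_{\chi\in\{\pm1\}^q}\max_j|\sum_{i\in S_j}\chi_i|$. For $M=O(q)$, it is NP-hard to distinguish discrepancy $0$ from discrepancy $\Omega(\sqrt q)$.

**Fact D** (a standard consequence of the sparsification lemma [IPZ01]). Under ETH, Exact Cover by 3-Sets on $3q$ elements has no $2^{o(q)}\mathrm{poly}$-time algorithm.

When an algorithm *guesses*, it tries all possibilities and returns the cheapest successful action found. It therefore suffices to analyze the correct guess.

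## 3. Additive error less than two prices

We work in a slightly more general setting, which Section 4 also needs.

A *block* is a finite list of options, each with a nonnegative vector and a cost. Fix $\tau>0$. We use two kinds of blocks.

- In a *$\tau$-chain*, vectors and costs are nondecreasing along the list, and costs lie in $[0,\tau]$.
- In a *free block*, the vectors are arbitrary and all costs are zero.

A *fractional choice* $x$ gives a probability distribution on each block. Let $y(x)$ be the expected total vector and $\operatorname{cost}(x)$ the expected total cost.

The *base* $\beta_i$ of block $i$ is the coordinatewise minimum of the vectors in its support. Its *spread* is the maximum of $|a|-|\beta_i|$ over the vectors $a$ in its support. Shrinking the support cannot decrease the base or increase the spread.

The first lemma pays at most $\tau$ for a surplus that is as large as every remaining spread of a chain.

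**Lemma 5.** Given $x$, one can compute in polynomial time $R_0\ge0$ and a fractional choice $x'$, differing from $x$ only on chains, such that every chain has spread at most $R_0$ under $x'$ and
$$y(x')\ge y(x),\qquad |y(x')|\ge|y(x)|+R_0,\qquad \operatorname{cost}(x')\le\operatorname{cost}(x)+\tau.$$

*Proof.* Choose a chain of largest spread, and move probability from its first supported option to its last supported option. When the first option is exhausted, choose a chain again. Stop as soon as all chains have spread zero or the total probability moved reaches 1. Every step except possibly the last shrinks a support.

Let $R_0$ be the largest spread of a chain at the end. Moving probability $\mu$ decreases no coordinate of $y$ and costs at most $\mu\tau$. It increases $|y|$ by $\mu$ times the current largest spread, hence by at least $\mu R_0$. Either the total probability moved is 1, or $R_0=0$. ∎

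The second lemma uses iterative rounding in the style of Beck and Fiala [BF81]. We must control both the total gain and the cost, and the usual dimension count can then fail by one. We show that when it fails, all chains can be rounded up at a total cost below $\tau$.

**Lemma 6.** Suppose that every block has spread at most $R$ under $x$. One can compute in polynomial time an integral choice $\hat x$ with
$$y(\hat x)\ge y(x)-R\mathbf 1,\qquad |y(\hat x)|\ge|y(x)|,\qquad \operatorname{cost}(\hat x)<\operatorname{cost}(x)+\tau.$$

*Proof.* Let $y^0$ be the initial value of $y(x)$. We modify $x$ without ever enlarging a support. Call a rival $c$ *critical* if $\sum_i\beta_{i,c}<y^0_c-R$. A noncritical rival stays noncritical. We maintain
$$|y(x)|\ge|y^0|,\qquad y_c(x)\ge y_c^0\ \text{ for every critical }c.\tag{2}$$
Once $x$ is integral, $y(x)=\sum_i\beta_i$. By (2), no rival is then critical, and the first two conclusions follow.

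Suppose that $f\ge1$ blocks are nonintegral and $u$ rivals are critical. Put
$$E=\Big|y(x)-\sum_i\beta_i\Big|.$$
The vector inside the norm is nonnegative. Counting by blocks, each nonintegral block contributes at most $R$ to $E$, and integral blocks contribute nothing. Counting by coordinates, each critical rival contributes more than $R$. Hence
$$uR<E\le fR\qquad\text{whenever }u\ge1.\tag{3}$$
In all cases $u\le f-1$.

Consider perturbations of the supported probabilities that sum to zero within each block. They form a space of dimension
$$D=\sum_i(\text{support size of block }i-1)\ \ge\ f\ \ge\ u+1.$$

*Case 1: $D\ge u+2$.* Some nonzero perturbation preserves $|y|$ and all critical coordinates. Choose its sign so that the cost does not increase. Move until a probability becomes zero.

*Case 2: $D=u+1$ and every nonintegral block is free.* Some nonzero perturbation preserves all critical coordinates. Choose its sign so that $|y|$ does not decrease. Move until a probability becomes zero. The cost is unchanged.

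*Case 3: $D=u+1$ and some chain is nonintegral.* Then $D=f$, so every nonintegral block has exactly two supported options. Let $\mu$ be the sum, over the nonintegral chains, of the probability of the earlier option.

We claim that $\mu<1$. If $u=0$, then $f=1$ and this is clear. Otherwise, a chain with probability $\mu_i$ on its earlier option contributes at most $(1-\mu_i)R$ to $E$. By (3),
$$(f-1)R<E\le(f-\mu)R,$$
which gives $\mu<1$.

Round every nonintegral chain to its later option. No coordinate of $y$ decreases, and the cost rises by at most $\mu\tau<\tau$. All chains are now integral, so Case 3 occurs at most once.

Every step preserves (2) and shrinks a support. The perturbations can be chosen as integer solutions of linear systems whose coefficients come from the input vectors. Each step therefore adds only polynomially many bits to the common denominator of $x$, and the procedure runs in polynomial time. ∎

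**Proof of Theorem 1.** Each voter is a $P$-chain. Solve the relaxation, apply Lemma 5, and then apply Lemma 6 with $R=R_0$. By (1) the resulting action is successful. Its cost is less than $\mathrm{LP}+2P$.

For uniform all-or-nothing prices, this cost is an integer smaller than $\mathrm{OPT}+2$. NP-hardness is proved in Section 7.1. ∎

If $P=0$, taking every available shift is optimal.

*Remark.* The constant 2 is best possible relative to LP. Take weighted plurality with $q\ge2$ rivals. Each rival is ranked first by one voter of weight $q$ and flat price 1. Unbribable voters bring every deficit to $q^2-q+1$. Then $\mathrm{OPT}=q$, while bribing all $q$ voters to the same fractional extent gives $\mathrm{LP}\le q-2+3/(q+1)$.

## 4. An approximation scheme with optimal exponent

Fix an optimal action and an integer $k\ge0$. If $n\le k$, use exhaustive search. Otherwise, guess the $k$ voters who are paid most, their shifts, and the largest payment $P'$ to any other voter. There are at most $N^{k+1}$ guesses, and
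$$P'\le \mathrm{OPT}/(k+1).$$
Perform the guessed shifts and forbid further changes to those votes. In the other votes, forbid all shifts priced above $P'$. Call the result the *residual instance*.

Applying Theorem 1 to the residual instance gives ratio $1+2/(k+1)$. This is the second assertion of Theorem 2(a). For the first, we reduce the additive term from two prices to one.

**Proposition 7.** For every $\eta>0$, a successful action of cost at most $(1+\eta)\mathrm{OPT}+P$ can be found in time $\Phi_0(\eta)\,\mathrm{poly}$, for a computable function $\Phi_0$.

Apply this to the residual instance with $\eta=1/(k(k+1))$. The overall ratio is at most $1+\eta+1/(k+1)=1+1/k$, which proves Theorem 2(a).

*Proof of Proposition 7.* Let $s^*$ be an optimal action. The case $k=0$ above gives a number $B$ with $\mathrm{OPT}\le B\le3\,\mathrm{OPT}$. We may assume $B>0$. Put $J=\lceil10/\eta\rceil$.

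**Step 1: choose a price threshold.** For $J<j\le2J$, let
$$\tau_j=2^{-j}B,\qquad H_j=\{v:\psi_v(s_v^*)>\tau_j\}.$$
Summing a geometric series for each voter gives $\sum_j\tau_j|H_j|\le2\,\mathrm{OPT}$. Hence, for some $j$, the values $\tau=\tau_j$, $H=H_j$ and $h=|H|$ satisfy
$$h\tau\le 2\,\mathrm{OPT}/J,\qquad \tau\le3\,\mathrm{OPT}/J,\qquad h\le4^J.\tag{4}$$
Guess $\tau$ and $h$. Let $\alpha_v$ be the largest shift in vote $v$ of price at most $\tau$.

**Step 2: separate the expensive voters.** We use color coding [AYZ95]. Guess a map from Fact A that is injective on $H$, and guess the image of $H$. This gives disjoint sets of voters $V_1,\dots,V_h$, where $V_i$ contains exactly one member $v_i$ of $H$. If $h=0$, there are no such sets.

Guess $\pi_i$, the price $\psi_{v_i}(s^*_{v_i})$ rounded up to a multiple of $\tau$. It has at most $4^J$ possible values, and $\pi_i>\tau$. For $u\in V_i$, let $t_u\ge\alpha_u$ be the largest shift of price at most $\pi_i$, and put
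$$e_u=\ell_u(t_u)-\ell_u(\alpha_u)\ge0.$$
Note that $t_{v_i}\ge s^*_{v_i}$.

**Step 3: reserve one extra voter.** Order $\bigcup_iV_i$ by nonincreasing $|e_u|$. Guess the first voter $z$ in this order who is not in $H$. If there is none, append a fictitious voter $z$ with $e_z=0$ and price zero. All voters before $z$ belong to $H$.

Form one free block for each $i$:

- If $V_i$ contains a voter before $z$, that voter is $v_i$. The block has the single option $e_{v_i}$.
- Otherwise, the block has the options $e_u$ for $u\in V_i\setminus\{z\}$.

In both cases the block contains $e_{v_i}$, and its spread is at most $|e_z|$ under every distribution. In addition, for every voter $v$, form the $\tau$-chain of shifts $0,\dots,\alpha_v$.

**Step 4: solve and round.** Consider choosing $\min(s_v^*,\alpha_v)$ in each chain and $e_{v_i}$ in each free block. The total vector is at least $\ell(s^*)$, so it wins. The cost is at most
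$$Z=\sum_{v\notin H}\psi_v(s_v^*)+h\tau.$$
Linear programming therefore finds a fractional choice $x$ of cost at most $Z$ such that $y(x)$ wins.

Apply Lemma 5, and then Lemma 6 with $R=\max(R_0,|e_z|)$. The resulting choice $\hat x$ consists of shifts $s_v\le\alpha_v$ and voters $u_i\in V_i\setminus\{z\}$. It satisfies
$$y(\hat x)+e_z\ge y(x)-R\mathbf 1,\qquad |y(\hat x)+e_z|\ge|y(x)|+R_0+|e_z|\ge |y(x)|+R.$$
By (1), the vector $y(\hat x)+e_z$ wins.

Output the shift $t_u$ for the distinct voters $u\in\{u_1,\dots,u_h,z\}$, and $s_v$ for all other voters. Since $\ell_u(t_u)\ge\ell_u(s_u)+e_u$, this action is successful. By (4), its cost is at most
$$Z+2\tau+\sum_i\pi_i+P\ \le\ \mathrm{OPT}+2h\tau+2\tau+P\ \le\ (1+10/J)\,\mathrm{OPT}+P.$$
The number of guesses is a function of $J$ times $O(n^2)$. ∎

## 5. Borda with unit prices: fourth-root error

In Sections 5 and 6, each $\ell_v(s)$ is a 0/1 vector with $s$ ones. We use the following observation, which is also used in [FMS21].

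**Topping up.** Let $K,\Gamma\ge0$ be integers. Suppose that an action costs at most $K$ and passes each rival $c$ at least $d_c-K-\Gamma$ times. Extend it arbitrarily until it costs $K+\Gamma$ or $p$ heads every vote. The result is successful.

**Lemma 8.** Given a 0/1 matrix $A$ with at most $S$ ones, where $S\ge1$, one can find in polynomial time a sign vector $\chi$ with $\|A\chi\|_\infty=O(S^{1/4})$.

*Proof.* Start from the zero vector. Repeatedly apply Fact B to the *live* coordinates, meaning those not yet equal to $\pm1$.

Suppose that $f$ coordinates are live and row $i$ has $n_i$ ones among them. Ignore rows with $n_i=0$. We have $n_i\le f$ and $\sum_i n_i\le S$. The inequalities $e^{-a}\le1/a$ and $e^{-a}\le24/a^4$ give
$$\sum_i e^{-\Lambda^2/(16n_i)}\le\min\left\{\frac{16S}{\Lambda^2},\ \frac{24\cdot16^4\,Sf^3}{\Lambda^8}\right\}.$$
This is at most $f/64$ for
$$\Lambda=32\min\{(S/f)^{1/2},(Sf^2)^{1/8}\}=32S^{1/4}\min\{\theta^{-1/2},\theta^{1/4}\},\qquad\theta=f/\sqrt S.$$

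Apply Fact B to the normalized live rows and their negatives, with $\lambda_i=\Lambda/\sqrt{n_i}$. Each row sum changes by $O(\Lambda)$.

The value $\theta$ at least halves in each round. Thus the errors from rounds with $\theta\ge1$, and those from rounds with $\theta<1$, are each bounded by a geometric series with sum $O(S^{1/4})$. Round the last $O(1)$ coordinates arbitrarily. ∎

**Proof of Theorem 3(a).** Assume that $p$ is not already a winner. Let $x=(x_{v,s})$ solve the relaxation, and put $K=\lceil\mathrm{LP}\rceil$. Then $1\le K\le\mathrm{OPT}$ and $y_c(x)\ge d_c-K$ for all $c$. We round one binary digit at a time, following [LSV86], and never increase the cost.

Let $L=\lceil\log_2N\rceil$. Round each $x_{v,s}$ with $s\ge1$ down to a multiple of $2^{-L}$, and give the remainder to the zero shift. Each coordinate of $y$ falls by at most 1.

Now process $j=L,\dots,1$. At stage $j$, all probabilities are multiples of $2^{-j}$. Each voter has an even number of shifts whose probability is an odd multiple of $2^{-j}$. Pair these shifts. For each pair $s<s'$, form the 0/1 column $\ell_v(s')-\ell_v(s)$.

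This column has at most $s'\le2^js'x_{v,s'}$ ones. The whole matrix therefore has at most $2^j\operatorname{cost}(x)\le2^jK$ ones.

Take signs $\chi$ from Lemma 8. Within each pair, move probability $2^{-j}$ from $s$ to $s'$ if its sign is positive, and from $s'$ to $s$ otherwise. Replacing $\chi$ by $-\chi$ if necessary ensures that the cost does not increase. All probabilities are now nonnegative multiples of $2^{-(j-1)}$. Each coordinate of $y$ has changed by
$$O\big(2^{-j}(2^jK)^{1/4}\big)=O\big(2^{-3j/4}K^{1/4}\big).$$

Summing over $j$, we obtain an action of cost at most $K$ that passes each $c$ at least $d_c-K-O(K^{1/4})$ times. Top it up. ∎

## 6. Borda with unit prices: a single-exponential scheme

**Proof of Theorem 4(a).** Run the algorithm of Theorem 3(a). Its output suffices unless $1\le\mathrm{OPT}\le(c_1/\varepsilon)^{4/3}$. We may therefore guess $K=\mathrm{OPT}$ in this range.

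Let $\Delta=2^r$ be the largest power of two not exceeding $1+\varepsilon K$, and let $t=\lceil2/\varepsilon\rceil$. Then
$$K\le t\Delta,\qquad \Delta=O(\varepsilon^{-1/3}).$$

Put $b_c=\max(0,d_c-K)$. An optimal action $s^*$ has $\ell(s^*)\ge b$, so $|b|\le K$. By topping up, it suffices to find an action of cost at most $K$ whose loss vector is at least $b-(\Delta-1)\mathbf1$.

Only the rivals in $T=\{c:b_c\ge\Delta\}$ matter, and $|T|\le t$. From now on, restrict all vectors to $T$. For the analysis, fix 0/1 vectors $a_v\le\ell_v(s_v^*)$ with $\sum_va_v=b$.

We split this solution into balanced halves recursively. This idea comes from Jansen and Rohwedder [JR19].

**A balanced tree.** Use Fact A to guess a map $\varphi$ from the voters to $\mathbb F_2^w$, where $2^w\le2K^2$, that is injective on the at most $K$ voters with $a_v\ne0$.

Take a complete binary tree whose root has height $r$ and whose leaves have height 0. For each internal node, guess a vector $\xi\in\mathbb F_2^w$. Starting at the root, send each voter $v$ left or right according to the bit $\langle\xi,\varphi(v)\rangle$. The number of guesses is at most $O(n)(2K^2)^\Delta\le 2^{O(1/\varepsilon)}n$.

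For a node of height $j$, let $A$ be the sum of $a_v$ over its voters. Call the node *good* if
$$|A-2^{j-r}b|\le8t\,2^{j/2}.$$
We claim that some guess makes every node good.

The root is good. A good node has $|A|\le t2^j+8t\,2^{j/2}\le9t\,2^j$. For uniformly random $\xi$, the signs $(-1)^{\langle\xi,\varphi(v)\rangle}$ of any two distinct voters with $a_v\ne0$ have product of expectation zero. The children's sums $A',A''$ therefore satisfy $\mathbb E(A'_c-A''_c)^2=A_c$. Hence
$$\mathbb E|A'-A''|\le\sum_c\sqrt{A_c}\le\sqrt{t|A|}\le3t\,2^{j/2}.$$
For some $\xi$, each child's sum is thus within
$$(4+\tfrac32)\,t\,2^{j/2}\le8t\,2^{(j-1)/2}$$
of $2^{j-1-r}b$. The claim follows by induction down the tree.

**The dynamic program.** Let $\gamma_j=2^{\lfloor j/2\rfloor}$ and
$$Y_j=\{y\in(\gamma_j\mathbb Z_{\ge0})^T:\ |y-2^{j-r}b|\le9t\,2^{j/2}\}.$$
After division by $\gamma_j$, these are integer points in an $\ell_1$-ball of radius $O(t)$ and dimension at most $t$. So $Y_j$ has $2^{O(t)}$ elements, and it can be listed in time $2^{O(t)}\mathrm{poly}$.

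Define $E_0=0$ and $E_j=2E_{j-1}+\gamma_j-1$. Then
$$E_r=\Delta\sum_{j=0}^r2^{-j}(\gamma_j-1)<\Delta,$$
because the corresponding infinite sum equals $3-2=1$. Since $E_r$ is an integer, $E_r\le\Delta-1$.

At a leaf, store for each $y\in Y_0$ a cheapest action on its voters with loss vector at least $y$, if one exists. To compute it, process the voters one at a time, recording the loss vector truncated at $y$. There are $\prod_c(y_c+1)\le2^{|y|}\le2^{10t}$ states.

At a node of height $j\ge1$, consider all unions of one stored action from each child. For each $y\in Y_j$, store a cheapest such union with loss vector at least $y-2E_{j-1}\mathbf1$, if one exists. The total time is $2^{O(t)}\mathrm{poly}$.

**Correctness.** Suppose that all nodes are good. We show that each node of height $j$ stores an action that costs no more than $s^*$ does on that node's voters and has loss vector at least $A-E_j\mathbf1$.

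At a leaf, take $y=A$. At an internal node, let $y$ be $A$ rounded down to multiples of $\gamma_j$. Goodness gives $y\in Y_j$. The union of the two actions supplied by induction has loss vector at least $A-2E_{j-1}\mathbf1$, so it is eligible for $y$. The action stored for $y$ costs no more, and its loss vector is at least
$$y-2E_{j-1}\mathbf1\ge A-E_j\mathbf1.$$
At the root $A=b$, so the root stores the required action. ∎

## 7. Lower bounds

All constructions use Borda. The candidates are $p$, a set $U$, and a set $D$ of dummies containing a fixed dummy $z$.

**Padding.** Given some *main* votes and integers $d_c\ge0$ for $c\in U$, first add the reverse of each main vote. All scores are now equal. Then, for each $c\in U$, add $d_c$ copies of the pair of votes
$$c\succ z\succ Q_c,\qquad \overleftarrow{Q_c}\succ c\succ z,$$
where $Q_c$ is any order of the remaining candidates. The pair gives $m$ points to $c$, $m-2$ points to $z$, and $m-1$ points to everyone else. Thus each $c\in U$ has deficit exactly $d_c$, and no dummy has positive deficit.

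### 7.1 Uniform all-or-nothing prices

Take a Set Cover instance $F_1,\dots,F_r\subseteq U$ with $|U|=u\ge1$ and budget $k$, where $1\le k\le r$. Use $g=u+2k$ dummies. In main vote $i$, the candidates above $p$ are the members of $F_i$ and $g-|F_i|$ dummies.

Pad with $d_c=kg+1$, placing exactly $u+k$ candidates below $p$ in $Q_c$. Each added vote has at most $u+k=g-k$ candidates above $p$.

We claim that $\mathrm{OPT}\le k$ exactly when $k$ of the sets cover $U$.

Given a cover, move $p$ to the top of the corresponding $k$ votes. Then $p$ gains $kg$ points and passes each member of $U$, so the action succeeds.

Conversely, suppose that a successful action changes at most $k$ votes. A main vote reduces any deficit by at most $g+1$, and an added vote by at most $g-k+1$. If fewer than $k$ main votes are changed, the total reduction is at most
$$(k-1)(g+1)+(g-k+1)=kg,$$
which is too little. So only main votes are changed. Since $p$ gains at most $kg$ points, it must pass every member of $U$. The changed votes therefore give a cover.

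This proves the NP-hardness in Theorem 1.

**Proof of Theorem 2(b).** We use the variable-splitting reduction of Pătraşcu and Williams [PW10]. Given a CNF formula with $\nu$ variables and polynomially many clauses, split the variables into $k-1$ nearly equal groups.

Let $U$ consist of the clauses and one marker for each group. For every assignment to a group, form the set containing that group's marker and the clauses the assignment satisfies. The formula is satisfiable exactly when $k-1$ of these sets cover $U$.

The construction above, with budget $k-1$, has $N\le2^{\nu/(k-1)}\nu^{O(1)}$. Since $(1+1/k)(k-1)<k$, an algorithm with ratio $1+1/k$ decides satisfiability. We may assume that its exponent $k-1-\delta$ is at least 1 when $k\ge3$, by decreasing $\delta$. Running time $O(N^{k-1-\delta})$ then gives total time $2^{(1-\delta/(k-1))\nu}\nu^{O(1)}$, contradicting SETH. For $k=2$ the same conclusion holds without writing down the election, because any entry of it can be computed on demand in time $\nu^{O(1)}$. ∎

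### 7.2 Unit prices

Let $F_1,\dots,F_r$ be $M$-element subsets of $U$. Let $b\in\mathbb Z_{\ge0}^U$ satisfy $|b|=qM$, where $q,M\ge1$ are integers. Put $K=2qM$ and use $2K+M+1$ dummies. Main vote $i$ is
$$F_i\succ(M\text{ dummies})\succ p\succ(\text{the other dummies})\succ U\setminus F_i.$$
Pad with $d_c=K+b_c$ and
$$Q_c=(U\setminus\{c\})\succ(D\setminus\{z\})\succ p.$$
In an added vote, $p$ cannot pass a member of $U$ at cost $2K$ or less.

**Lemma 9.**

(i) If $q$ of the sets cover each $c\in U$ exactly $b_c$ times, then $\mathrm{OPT}\le K$.

(ii) If $\mathrm{OPT}\le K+\Gamma$, where $0\le\Gamma\le K$, then some subfamily of at most $q+(|U|+1)\Gamma/M$ sets covers each $c$ at least $b_c-\Gamma$ times.

*Proof.* For (i), move $p$ to the top of the $q$ corresponding votes.

For (ii), take an optimal action. Let $X$ index the main votes in which $p$ passes a member of $U$. Since $p$ gains at most $K+\Gamma$ points, it passes each $c$ at least $b_c-\Gamma$ times, always in votes of $X$. In each such vote it also passes $M$ dummies. Hence
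$$M|X|+qM-|U|\Gamma\le2qM+\Gamma,$$
which gives the bound on $|X|$. ∎

**Proof of Theorem 3(b).** Take sets $S_1,\dots,S_M\subseteq[q]$ from Fact C. We may assume that all have even size, since otherwise the discrepancy is not zero.

Let $U=\{u_j,u'_j:j\in[M]\}$. For $i\in[2q]$ and $j\in[M]$, put
$$F_i=\{u_j:i\in S_j\}\cup\{u'_j:i\notin S_j\},\qquad b_{u_j}=|S_j|/2,\qquad b_{u'_j}=q-|S_j|/2.$$
Then $|F_i|=M$, $|b|=qM$ and $K=O(q^2)$. The election has polynomial size.

If the discrepancy is zero, take one color class and extend it to size $q$ with elements of $[2q]\setminus[q]$. Lemma 9(i) gives $\mathrm{OPT}\le K$.

If $\mathrm{OPT}\le K+\Gamma$ with $0\le\Gamma\le K$, Lemma 9(ii) gives $X\subseteq[2q]$ such that, for every $j$,
$$|X|\le q+3\Gamma,\qquad |X\cap S_j|\ge|S_j|/2-\Gamma,\qquad |X\setminus S_j|\ge q-|S_j|/2-\Gamma.$$
The first and third inequalities imply $|X\cap S_j|\le|S_j|/2+4\Gamma$. Coloring by membership in $X$ therefore gives discrepancy at most $8\Gamma$.

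Take $\Gamma=c_0K^{1/4}=c_0\cdot O(\sqrt q)$. For small enough $c_0$, an algorithm with the stated guarantee returns cost at most $K+\Gamma$ in the first case of Fact C, and cannot do so in the second. ∎

**Proof of Theorem 4(b).** Apply Lemma 9 to an instance of Exact Cover by 3-Sets, with $|U|=3q$, $M=3$, $b=\mathbf1$ and $\Gamma=0$. An exact cover exists if and only if $\mathrm{OPT}\le6q$. Ratio $1+\varepsilon$ with $\varepsilon=1/(6q+1)$ decides this, so Fact D applies. ∎

## 8. Swap bribery with unit prices

In swap bribery [EFS09], any two adjacent candidates in a vote may be exchanged. For Borda with unit prices, this does not lower the optimum. We include the short argument for completeness and do not claim it as new.

Suppose that a successful swap bribery makes $k_v$ swaps in vote $v$, and $K$ swaps in total. Fix a rival $c$. Each swap changes the deficit of $c$ by at most 1, except for swaps of $p$ with $c$. Those change it by 2, with alternating signs within a vote.

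Vote $v$ therefore reduces the deficit by at most $k_v$, plus 1 if $c$ starts above $p$ and ends below it. In the latter case, $c$ started at most $k_v$ positions above $p$.

Now shift $p$ up by $k_v$ positions in each vote $v$, stopping at the top. This action costs at most $K$ and passes each rival $c$ at least $d_c-K$ times. Topping up gives a successful shift action of cost at most $K$.

The two optima thus coincide, and Theorems 3 and 4 hold for Borda swap bribery with unit prices.
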